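\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{\textbf{Queuing Networks with Varying Topology and Arbitrary Service Times -- A Sharp Mean-Field Limit.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mean-field queuing networks whose servers swap places. Baccelli, Rybko and Shlosman proved their convergence to a Non-Linear Markov Process for service times with bounded hazard rates. We remove the regularity assumptions on the service times, and we show that the histories of $k$ queues are within $Ck^{2}/N$ of the limit in total variation. Examples show that this rate and our moment conditions are sharp.
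\end{abstract}

\section{Introduction}

This paper is about the networks introduced by Baccelli, Rybko and Shlosman \cite{BRS}. Servers occupy the nodes of a graph $G$, and customers travel from server to server towards their destinations. From time to time two neighboring servers trade places, together with their queues. In the mean-field version every node has $N$ servers, and both the next server of a customer and the partner in a swap are picked uniformly among the $N$ candidates.

The main theorem of \cite{BRS} says that a certain Non-Linear Markov Process (NLMP) is well defined, and that the network converges to it as $N\rightarrow\infty$. It gives no rate. It requires the hazard rates of the service times to be bounded and to have limits at infinity. This excludes every bounded service time, constant and uniform ones included, and also the gamma and Weibull laws of shape less than one.

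Our result is easiest to describe for a finite graph with finitely many customer classes. The service times can then have \textit{any} laws on $(0,\infty)$, and the disciplines can be preemptive. The only condition concerns the number $J$ of customers in an initial queue whose service is already nearly over. If $J$ has a finite mean, the NLMP exists, is unique, and is the limit of the networks with independent initial queues. If $J$ has a finite variance, the histories of $k$ queues are within $Ck^{2}/N$ of independent copies of the limit, in total variation. The rate and both moment conditions are sharp. Convergence from deterministic, weakly converging initial states holds when the service laws have no atoms, and can fail for every law with an atom. On infinite graphs the same is true under uniformity conditions weaker than those of \cite{BRS}. Without such conditions the NLMP need not be unique.

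The semigroup method of \cite{BRS} comes from Karpelevich and Rybko \cite{KR}. Limits of this kind underlie the work on the Poisson Hypothesis, see \cite{RS,PRSV}. Stolyar \cite{S} treated the symmetric closed network with constant service time, and Borovkov \cite{B} obtained rates for Markovian networks. Aghajani and Ramanan \cite{AR} allow general service laws with a density, in a load-balancing model where served customers leave. Davydov \cite{D} proves convergence in total variation for replica networks driven by stochastic intensities.

Closest to our proof is the work of Graham and M\'{e}l\'{e}ard \cite{GM1,GM2}. The idea of getting a total variation bound by comparing an interaction graph with a tree is theirs. It is well suited to bounded hazard rates, where all events can be read off Poisson clocks fixed in advance. We also use the fixed-point description of the NLMP from \cite{BRS}, and the familiar link between such fixed points and recursions on random trees, see \cite{AB}.

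With general service laws there are no such clocks, and an arrival can cancel a departure due an instant later. We replace the clocks by \textit{tickets}, which fix where a customer would go, but not when. They define a sparse random graph, which is locally an infinite tree. The main step is to show that the history at the root is nevertheless decided by a finite part of this tree.

\section{Formulation of the Main Result}

\subsection{Network Description}

Let $G$ be a finite or countable graph, with set of nodes $V$ and degrees at most $D$, where $D\geq1$. We write $u\sim v$ for neighbors. The network $\K_{N}$ has one server at each \textit{site} $(v,i)\in V\times\{1,\dots,N\}$. We say that this site lies \textit{over} $v$. Customers have types in a countable set $K$. In \cite{BRS} a type is a class together with a destination.

\begin{enumerate}
\item For $u\sim v$, the servers at $(u,i)$ and $(v,j)$ swap at rate $\beta_{uv}/N$ and keep their queues. Here $\beta_{uv}=\beta_{vu}$ and $\sum_{u}\beta_{uv}\leq\beta<\infty$.

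\item External customers of type $\varkappa$ arrive at each site over $v$ at rate $\lambda(\varkappa,v)$, with $\sup_{v}\sum_{\varkappa}\lambda(\varkappa,v)<\infty$.

\item A customer of type $\varkappa$ whose service ends over $v$ makes a random \textit{routing decision}, with a law depending on $(\varkappa,v)$. It either leaves, or picks a node $v'\sim v$ and a new type. In the second case it joins the queue at a uniformly chosen site over $v'$.
\end{enumerate}

A queue $q$ is a finite list of pairs $(\varkappa_{i},\tau_{i})$ in order of arrival. One of them is marked as being in service, unless the list is empty. The \textit{age} $\tau_{i}$ is the service received from the present server. The space $M$ of queues, called the Comb in \cite{BRS}, is a countable disjoint union of boxes, with the corresponding topology.

Simultaneous events are processed in the following order: departures, swaps, and arrivals in uniformly random order. After that the discipline selects the customer to be served, at unit speed. The discipline is an arbitrary function of the node, of the list of types, and of the position of the customer served until then, if it is still present.

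The service time has a law $\eta_{\varkappa,v}$ on $(0,\infty)$. At time $0$, whenever a service starts or resumes, and after each swap, the customer in service draws a \textit{requirement} from $\eta_{\varkappa,v}$ conditioned to exceed its age. It departs when its age reaches the requirement. If densities exist, this is the hazard rate rule of \cite{BRS}. For the rule to make sense after a swap, the right end of the support of $\eta_{\varkappa,v}$, finite or not, is the same for all $v$, and ages lie below it. (Node-dependent supports can be modeled by recording in the type the node where the customer joined the queue.)

We fix a horizon $T<\infty$. The \textit{history} of a site is the trajectory of its queue on $[0,T]$, with the record of its swaps, arrivals, departures and routing decisions.

For finite $H\subset V$, let $\K_{N}^{H}$ be the network in which a customer routed along an edge not contained in $H$ is discarded. Only finitely many servers visit $H$ before time $T$, so this network is well defined. For finite $G$ we always take $H=V$. For infinite $G$ we let $H\uparrow V$.

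The plan is as follows. The rest of this section defines the NLMP and states the results. Section \ref{exist} constructs the NLMP on a tree. Section \ref{conv} compares the network with this tree, and Section \ref{examples} contains the examples.

\subsection{The Non-Linear Markov Process}

Fix probability measures $\nu_{v}$ on $M$. A \textit{flow} is a family $\Lambda=\{\Lambda_{uv},u\sim v\}$ of measures on $(0,T]\times K$ whose total masses $|\Lambda_{uv}|$ are uniformly bounded. It defines the following process at a single site over $v$.

The initial queue has law $\nu_{v}$. The site receives the external customers, and a Poisson process of transit customers with intensity $\sum_{u}\Lambda_{uv}$. An atom of the intensity produces a Poisson batch. At rate $\beta_{uv}$ the server is replaced by one coming from $u$, whose past is generated independently. Backwards in time, this server performs the random walk on $G$ with the swap rates, started at $u$. Its initial queue has law $\nu_{u'}$, where $u'$ is its position at time $0$. At each moment it receives the Poisson arrivals, and obeys the service rules, of the node where it is.

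Let $P_{v}^{\Lambda}$ be the law of the history of the site, and $\mu_{v}(t)$ the law of its queue at time $t$. For almost every $t$, a queue brought from $u$ at time $t$ has law $\mu_{u}(t)$. Let $(\Psi\Lambda)_{vv'}$ be the mean measure, under $P_{v}^{\Lambda}$, of the departures towards $v'$, recorded by time and new type.

An \textit{NLMP with initial state} $\nu$ is a flow with $\Psi\Lambda=\Lambda$, together with the laws it defines. This is the description used in Section 3 of \cite{BRS}. In the setting of that paper, the forward equation for $\mu(t)$ is the evolution equation written there.

\subsection{Main Result}

Put
\[
\rho_{\varkappa,v}(\tau,h)=\frac{\eta_{\varkappa,v}((\tau,\tau+h))}{\eta_{\varkappa,v}((\tau,\infty))},\qquad
\theta(h)=\sup_{\varkappa,v}\rho_{\varkappa,v}(0,h),\qquad p=\frac{1}{2D+1}.
\]
Given $\delta>0$, call a customer $(\varkappa,\tau)$ \textit{irregular} if $\sup_{v}\rho_{\varkappa,v}(\tau,\delta)>p$. Let $J(q)$ be the number of irregular customers in $q$. We assume the following.

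\begin{itemize}
\item[(A1)] $\theta(h)\rightarrow0$ as $h\rightarrow0$.

\item[(A2)] For some $\delta$, the function $J$ is uniformly integrable with respect to the measures $\nu_{v}$, $v\in V$.

\item[(A3)] At least one of the following holds.
\begin{itemize}
\item[(a)] The symmetries of the model have finitely many orbits on $V$. A symmetry is an automorphism of $G$, combined with a permutation of $K$, which preserves all the data, including $\nu$.

\item[(b)] The disciplines are non-preemptive: the customer in service keeps the server until it departs, and all waiting customers have age $0$.

\item[(c)] $\sup_{\varkappa,v,\tau}\rho_{\varkappa,v}(\tau,h)\rightarrow0$ as $h\rightarrow0$.
\end{itemize}
\end{itemize}

Decreasing $\delta$ can only decrease $J$. So we take $\theta(\delta)\leq p$, and then no customer of age $0$ is irregular.

If $G$ and $K$ are finite, (A1) and (A3) are automatic. Case (a) also covers translation-invariant networks on $\mathbb{Z}^{d}$. In case (b) we have $J\leq1$. In case (c) we have (A1), and $J=0$ for small $\delta$. So in these two cases the initial state is arbitrary.

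We denote by $\Vert\cdot\Vert_{TV}$ the total variation distance, and by $\Delta_{N}^{v}(t)$ the empirical measure of the $N$ queues over $v$ in $\K_{N}^{H}$.

\begin{theorem}
\label{main} Assume (A1)--(A3).

\textbf{1.} The NLMP with initial state $\nu$ exists and is unique. We denote by $P_{v}$ the law of its history over $v$.

\textbf{2.} Let the initial queues of $\K_{N}^{H}$ be independent, with law $\nu_{v}$ over $v$. Let $P_{N}^{H}$ be the joint law of the histories of distinct sites $x_{1},\dots,x_{k}$ over $v_{1},\dots,v_{k}$. Then $P_{N}^{H}\rightarrow P_{v_{1}}\otimes\dots\otimes P_{v_{k}}$ in total variation, as $N\rightarrow\infty$ and $H\uparrow V$. If moreover
\begin{equation}
\sup_{v}\int J^{2}\,d\nu_{v}<\infty,\label{second}
\end{equation}
then
\begin{equation}
\left\Vert P_{N}^{H}-P_{v_{1}}\otimes\dots\otimes P_{v_{k}}\right\Vert _{TV}\leq\frac{Ck^{2}}{N}+\sum_{i=1}^{k}\varepsilon_{H}(v_{i}).\label{rate}
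\end{equation}
The constant $C$ depends only on the model, on $\nu$ and on $T$. The numbers $\varepsilon_{H}(v)$ do not depend on $N$, tend to $0$ as $H\uparrow V$, and vanish for $H=V$.

\textbf{3.} Suppose that the laws $\eta_{\varkappa,v}$ have no atoms. Let the initial queues be deterministic, with $\Delta_{N}^{v}(0)\rightarrow\nu_{v}$ weakly for every $v$, and with $J$ uniformly integrable with respect to all the $\Delta_{N}^{v}(0)$. Then $\Delta_{N}^{v}(t)\rightarrow\mu_{v}(t)$ weakly, in probability, for all $v$ and $t$, as $N\rightarrow\infty$ and $H\uparrow V$.
\end{theorem}

This contains the main theorem of \cite{BRS}. Indeed, if the hazard rates are at most $\mathcal{F}$, then $\rho\leq\mathcal{F}h$, so (c) holds, there are no atoms, and $J=0$. All jump rates per site are then bounded, so $\K_{N}^{H}\rightarrow\K_{N}$ as $H\uparrow V$ by the usual graphical construction, and our statements hold for $\K_{N}$ itself.

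For finite $G$, the bound (\ref{rate}) with $k=2$ gives
\[
\E\left(\int f\,d\Delta_{N}^{v}(t)-\int f\,d\mu_{v}(t)\right)^{2}\leq\frac{C}{N}
\]
for all $t\leq T$ and all measurable $f$ with $|f|\leq1$. Here and below $C$ may change from line to line.

\begin{proposition}
\label{sharp} \textbf{1.} If $\beta_{uv}>0$, then for $k$ sites over $u$ and $k$ sites over $v$ the distance in (\ref{rate}) is at least $1-\exp\{-\beta_{uv}Tk^{2}/N\}$.

\textbf{2.} On a finite graph, the NLMP may fail to exist if $J$ has infinite mean. The bound (\ref{rate}) may fail if $J$ has finite mean and infinite variance.

\textbf{3.} Under (A1) and (A2) alone, there may be a continuum of NLMPs with the same initial state.

\textbf{4.} For every law $\eta$ with an atom there is a finite network, with all service laws equal to $\eta$, for which the conclusion of Part 3 of Theorem \ref{main} fails.
\end{proposition}

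\section{\label{exist}The Non-Linear Markov Process: Existence}

Here we prove Part 1 of Theorem \ref{main}, together with the estimate on which the rate depends.

\subsection{Coins and Tickets}

A customer of age $\tau'$ draws its requirement from a uniform variable $\xi\in(0,1)$ by the formula
\begin{equation}
\sigma=\inf\left\{t:\eta((\tau',t])\geq\xi\,\eta((\tau',\infty))\right\},\qquad\eta=\eta_{\varkappa,v}.\label{quant}
\end{equation}
Then $\sigma>\tau'$ and $\eta([\sigma,\infty))>0$. Moreover,
\begin{equation}
\tau\leq\tau',\ \ \sigma<\tau+h\quad\Longrightarrow\quad\xi\leq1-\frac{\eta([\tau+h,\infty))}{\eta((\tau',\infty))}\leq\rho_{\varkappa,v}(\tau,h).\label{key}
\end{equation}

A \textit{coin} is a uniform variable $\xi$, accompanied by one ticket if $\xi\leq p$. A \textit{ticket} consists of a routing decision for each type, and of a new coin. Thus a coin generates a geometric number of tickets, with mean
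\[
\gamma=\frac{p}{1-p}=\frac{1}{2D}.
\]

These marks are given, independently, to three kinds of \textit{holders}: stays, external arrivals and inlets. A \textit{stay} is a maximal time interval spent by one server at one site. It holds one coin and $L+J$ tickets, where $L=\lfloor T/\delta\rfloor+1$ and $J$ is evaluated at the initial queue of that server. An \textit{inlet} belongs to a site and admits at most one transit customer. It may remain unused. Each external arrival and each inlet holds one coin and a uniform tie-breaker. The \textit{kit} of a holder consists of its marks and of everything they generate.

The marks are used as follows.

\begin{enumerate}
\item Simultaneous arrivals are ordered by their tie-breakers.

\item A requirement is drawn with the coin of the stay, if the stay begins at this moment. Otherwise it is drawn with the coin of the ticket just used, if there was a departure at this moment. Otherwise it is drawn with the coin of the first arrival at this moment.

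\item A departing customer is routed by a ticket. If its last requirement came from a coin $\xi\leq p$, it takes the ticket of that coin. Otherwise it takes the first unused one among the $L+J$ tickets of the current stay.
\end{enumerate}

Requirements are redrawn after each swap, so every mark is used at the site of its holder. Every mark is used at most once, and is selected without regard to its value. Hence these rules give the right dynamics, provided that the tickets do not run out.

\begin{proposition}
\label{enough} Whatever the arrivals are, the last of the $L+J$ tickets of a stay is never used.
\end{proposition}

\begin{proof}
Consider a departing customer who is not one of the $J$ irregular initial customers of its server. Let $\tau$ be its initial age, or $0$ if it came later. If its last requirement is less than $\tau+\delta$, then $\xi\leq p$ by (\ref{key}), and it takes the ticket of its coin. Otherwise it has received at least $\delta$ units of service from this server during $[0,T]$. There are at most $L-1$ customers of the latter kind.
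\end{proof}

\subsection{The Tree}

A \textit{bare block} over $v$ consists of the following objects.

\begin{itemize}
\item A site over $v$, called the \textit{center}, with its Poisson swap times, which cut $[0,T]$ into stays.

\item For each swap at the center, the backward walk of the incoming server. Each stay along this walk is placed at a new, \textit{peripheral}, site.

\item The initial queues of all these servers, the external arrivals during all these stays, and the kits of these stays and arrivals.
\end{itemize}

Let $\pi_{v}$ be its law, and $\alpha_{v}$ the mean number of tickets at its center. By (A2), $1\leq\alpha_{v}\leq C$. Since $\gamma D=1/2$, the equations
\begin{equation}
m_{v}=\alpha_{v}+\gamma\sum_{u\sim v}m_{u}\label{m}
\end{equation}
have a unique bounded solution, and $m_{v}\geq1$. For the same reason, any bounded family $\{c_{v}\}$ and any $A\geq0$ satisfy
\begin{equation}
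c_{v}\leq\alpha_{v}+A+\gamma\sum_{u\sim v}c_{u}\ \text{ for all }v\quad\Longrightarrow\quad c_{v}\leq m_{v}+2A\ \text{ for all }v.\label{compare}
\end{equation}

A \textit{block} is obtained from a bare block by adding inlets, with their kits. Each site gets, for each neighbor $u$ of its node, an independent Poisson number of inlets \textit{from} $u$, with mean $m_{u}$. By (\ref{m}), the center of a block over $v$ has $m_{v}$ tickets on average. A \textit{biased} block has a distinguished ticket $e$ at its center. Its law is given by
\[
\hat{\E}f=\frac{1}{m_{v}}\,\E\sum_{e}f(\text{block},e).
\]

A \textit{message} is either $\varnothing$ or a pair $(t,\varkappa)\in(0,T]\times K$. A message $(t,\varkappa)$ on an inlet is an arrival at its site. It is ignored if the site is peripheral and $t$ is outside its stay. The messages on all the inlets determine the \textit{evolution} of the block, by which we mean its queues together with the use of its marks. The evolution up to time $t$ depends only on the messages up to time $t$.

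In turn, a ticket at the center \textit{emits} a message towards each neighboring node $v'$. It is $(t,\varkappa')$ if the ticket is used at time $t$ and sends a customer to $v'$ with new type $\varkappa'$. Otherwise it is $\varnothing$.

\begin{proposition}
\label{onestep} Let $\Lambda$ be a flow with $|\Lambda_{uu'}|\leq m_{u}$. Given a block over $v$, let the messages be independent, with law $\Lambda_{uu'}/m_{u}$ on the inlets from $u$ to sites over $u'$, the remaining mass being on $\varnothing$. Then the history of the center has law $P_{v}^{\Lambda}$. If the block is biased instead, the distinguished ticket emits towards $v'$ a message with law $(\Psi\Lambda)_{vv'}/m_{v}$.
\end{proposition}

\begin{proof}
By the marking theorem, the non-empty messages form independent Poisson processes with intensities $\Lambda_{uu'}$. The kits are independent of them. This gives the first claim. The second follows from the definition of the bias, since every departure uses exactly one ticket.
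\end{proof}

The tree $\T_{v}$ has a block over $v$ as its root. Each inlet from $u$ is joined to the distinguished ticket of an independent biased block over $u$, and so on. We write $\PP_{v}$ for its law, and $\hat{\PP}_{v}$ for the law with a biased root. Under both, given the root, the branches are independent and have the laws $\hat{\PP}_{u}$.

For a block or a finite family of blocks, let $s$ be the number of holders and $w$ the number of coins. Thus $s$ bounds the numbers of sites and of inlets, while $w$ bounds both $s$ and the number of tickets.

For an unbiased block, all moments of $s$ are bounded uniformly in $v$. Given the holders, $w$ is a sum of $s$ terms, which are uniformly integrable by (A2). Hence $\E_{v}[s^{j}w]$ is bounded for each $j$. Splitting according to whether $s$ is large, we see that $sw$ is uniformly integrable under the laws $\PP_{v}$. We fix $B$ with $m_{v}\leq\E_{v}w\leq B$. Note also that
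\begin{equation}
\hat{\E}_{v}f\leq\E_{v}[w(\text{root})f]\label{bias}
\end{equation}
for every $f\geq0$ that does not depend on the distinguished ticket of the root. Under (\ref{second}) the terms of $w$ have bounded second moments, so for the root block $\hat{\E}_{v}[sw]\leq\E_{v}[sw^{2}]\leq C$.

We will often use the following \textit{grafting rule}. Attach finite trees to some inlets of a random finite tree. Suppose that, given the latter, they are independent and satisfy $\E[sw]\leq A$, where $A\geq1$. Then the mean of $sw$ grows by a factor of at most $(1+A)^{2}$. This follows by expanding the product, since there are at most $s\leq w$ inlets.

\subsection{Codes}

A \textit{piece} is a finite tree of blocks. It is an \textit{initial piece} of a tree if it is obtained from it by cutting off some branches. The inlets which lost their branches are called \textit{free}. Once messages are put on the free inlets, we can compute all the evolutions in the piece, from the leaves to the root. The piece \textit{decides} a time interval $I$ if the evolution of the root on $I$ does not depend on these messages. Two initial pieces of one tree which decide $I$ give the same evolution, as one sees by taking their union.

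A \textit{code} is a measurable family of pieces such that no tree has two of them as initial pieces, while for each $v$ almost every $\T_{v}$ has one, denoted by $F$. The code is \textit{tame} if the means of $s(F)w(F)$ under $\PP_{v}$ and $\hat{\PP}_{v}$ are bounded in $v$. An interval is \textit{coded} if there is a code all of whose pieces decide it. The interval $[0,0]$ is coded by the root alone, and this code is tame under (\ref{second}).

\begin{proposition}
\label{unique} If $[0,a]$ is coded, then the NLMP exists and is unique on $[0,a]$. Its history over $v$ has the same law as that of the root center of $\T_{v}$.
\end{proposition}

\begin{proof}
\textbf{A.} Apply the code to the branch of each block. This defines the evolution of every block on $[0,a]$. These evolutions fit together, because the pieces of a block and of its children lie in one finite piece, on whose free inlets we can put $\varnothing$. Let $\Lambda_{uv}$ be the mean measure of the departures towards $v$ from the root center of $\T_{u}$. A branch with law $\hat{\PP}_{u}$ emits towards $v$ a message with law $\Lambda_{uv}/m_{u}$. By Proposition \ref{onestep}, the history of the root center of $\T_{v}$ has law $P_{v}^{\Lambda}$. Hence $\Psi\Lambda=\Lambda$.

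\textbf{B.} Let $\Lambda'$ be any fixed point on $[0,a]$, and put $c_{v}=\sum_{v'}|\Lambda_{vv'}'|$. Realize $P_{v}^{\Lambda'}$ with kits, giving one inlet to each actual transit arrival. Counting the tickets, we get $c_{v}\leq\alpha_{v}+\gamma\sum_{u\sim v}c_{u}$. So $c_{v}\leq m_{v}$ by (\ref{compare}).

Now cut $\T_{v}$ at depth $d$, and put independent messages with laws $\Lambda_{uu'}'/m_{u}$ on the free inlets. By Proposition \ref{onestep} and induction from the leaves, the history of the root center has law $P_{v}^{\Lambda'}$. It coincides with the history from Part A whenever $F$ has depth at most $d$. Letting $d\rightarrow\infty$ gives $P_{v}^{\Lambda'}=P_{v}^{\Lambda}$. So $\Lambda'=\Psi\Lambda'=\Psi\Lambda=\Lambda$.
\end{proof}

It remains to show that $[0,T]$ is coded. Suppose that $[0,a]$ is coded, and let $b=a+h\leq T$. Consider a block over $v$ whose center has the queue $\{(\varkappa_{i},\tau_{i})\}$ at time $a$. Put $r=\theta(h)$ in case (b). In the other cases put
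\[
r=\max\left\{\theta(h),\ \max_{i}\rho_{\varkappa_{i},v}(\tau_{i},h)\right\}.
\]
We call the block \textit{quiet} if

\begin{itemize}
\item its center has no swap during $(a,b)$;

\item all coins at its center exceed $r$;

\item the service in progress at the center at time $a$, if any, is not due to end before $b$. This condition is omitted in case (b).
\end{itemize}

At the center of a quiet block, no service which starts or resumes during $(a,b)$ can end before $b$. Indeed, its requirement would be less than $\tau+h$, where $\tau$ is the age of the customer at time $a$, or $0$ for a newcomer. By (\ref{key}) its coin would be at most $r$. So there is no departure during $(a,b)$, except possibly, in case (b), the one already scheduled at time $a$. The time and the ticket of that departure cannot be changed by arrivals. Thus \textit{the messages emitted by a quiet block before time $b$ do not depend on what it receives after time $a$.}

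A biased block is \textit{active} if it is not quiet and its distinguished ticket has emitted nothing towards the node of its parent inlet by time $a$. If a block is not active, its message to the parent before time $b$ is determined by the block and its evolution on $[0,a]$.

\begin{proposition}
\label{step} Suppose that $[0,a]$ is coded and that, for the root block,
\begin{equation}
\sup_{v}\hat{\E}_{v}\left[s\,\mathbf{1}_{\{\text{not quiet}\}}\right]\leq\frac{1}{2B}.\label{small}
\end{equation}
Then $[0,b]$ is coded. If the code for $[0,a]$ is tame, so is the code for $[0,b]$.
\end{proposition}

\begin{proof}
The idea is that an inlet which has delivered nothing has not yet influenced its block. This makes the cluster of active blocks subcritical, however complicated the past is.

\textbf{A.} For a function $Z\geq0$ of a branch, let $\Vert Z\Vert$ be the supremum of $\hat{\E}_{u}[Z\,\mathbf{1}_{\{\text{root active}\}}]$ over $u$ and over the node of the parent inlet. We claim that
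\begin{equation}
\Big\Vert\sum_{z\text{ active}}Z(z)\Big\Vert\leq\frac{1}{2}\Vert Z\Vert,\label{contr}
\end{equation}
where $z$ runs over the children of the root and $Z(z)$ is evaluated on the branch of $z$.

Condition on the root block and on the messages it receives up to time $a$. This determines whether the root is quiet. The branches remain independent, each conditioned only on its own message. A child over $u$ can be active only if this message is empty. The latter event has probability at least $1/m_{u}\geq1/B$, because by Proposition \ref{enough} each center has a ticket which is never used. So the conditional mean of $Z(z)\mathbf{1}_{\{z\text{ active}\}}$ is at most $B\Vert Z\Vert$. There are at most $s$ children, and (\ref{small}) gives (\ref{contr}).

\textbf{B.} Let $F_{a}(z)$ be the piece given by the old code in the branch of $z$. Define recursively
\begin{equation}
F'(y)=\{y\}\cup\bigcup_{z\text{ not active}}F_{a}(z)\cup\bigcup_{z\text{ active}}F'(z),\label{rec}
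\end{equation}
with $z$ running over the children of $y$. Let $Z_{d}$ count the blocks reached from $y$ in at most $d$ steps through active children, $y$ included. By (\ref{contr}), $\Vert Z_{d+1}\Vert\leq1+\frac{1}{2}\Vert Z_{d}\Vert$, so $\Vert Z_{d}\Vert\leq2$. Hence the recursion stops almost surely, and $F'(y)$ is finite.

Consider the family of all finite pieces of the form (\ref{rec}). By induction on the height, such a piece determines all the messages that $y$ receives before $b$, so it decides $[0,b)$. In particular, each of its branches decides $[0,a]$ and so shows whether the corresponding child is active. Two such initial pieces of one tree therefore have the same active children, and by induction they coincide. So we have a code for $[0,b)$.

A departure at time $b$, and its ticket, are determined by the evolution before $b$. Therefore the pieces
\begin{equation}
F_{b}(y)=\{y\}\cup\bigcup_{z}F'(z)\label{close}
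\end{equation}
form a code for $[0,b]$.

\textbf{C.} Let the old code be tame. Let $s_{d},w_{d}$ be the sizes of the piece obtained by $d$ iterations of (\ref{rec}), starting from $F'(y)=\{y\}$. The root and the children which are not active make a bounded contribution to the mean of $w_{d+1}$. So (\ref{contr}) gives $\Vert w_{d+1}\Vert\leq C+\frac{1}{2}\Vert w_{d}\Vert$, and $\Vert s_{d}\Vert\leq\Vert w_{d}\Vert\leq C$.

Next expand $s_{d+1}w_{d+1}$ into the contributions of the root and of the branches. Given the root, the branches are independent, and their contributions have bounded means by what we just proved. So the terms involving the root or two different branches have total mean at most $C\sup_{u}\hat{\E}_{u}[sw]$, where $s,w$ refer to the root. The diagonal terms of the children which are not active have bounded total mean, by tameness. For the other diagonal terms we use (\ref{contr}). Thus
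\[
\Vert s_{d+1}w_{d+1}\Vert\leq C+\frac{1}{2}\Vert s_{d}w_{d}\Vert.
\]
By monotone convergence, $\Vert s(F')w(F')\Vert<\infty$. The grafting rule, applied to (\ref{rec}) and then to (\ref{close}), shows that the new code is tame.
\end{proof}

\begin{proposition}
\label{coded} There are times $0=t_{0}<\dots<t_{l}=T$ such that Proposition \ref{step} applies to each pair $a=t_{i}$, $b=t_{i+1}$. Hence $[0,T]$ is coded, and under (\ref{second}) its code is tame.
\end{proposition}

\begin{proof}
Let $[0,a]$ be coded, and put $\bar{r}=\sup_{v}\E_{v}r$, with $r$ computed at the root. We have $\PP_{v}(r>\sqrt{\bar{r}})\leq\sqrt{\bar{r}}$. The existence of a coin is independent of its own value, so the mean number of coins of the root not exceeding $\sqrt{\bar{r}}$ is at most $B\sqrt{\bar{r}}$. Given the history up to time $a$, the current requirement has the service law conditioned to exceed the current age. So the third condition of quietness fails with probability at most $\bar{r}$. Altogether
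\[
\PP_{v}(\text{the root is not quiet})\leq\beta h+(B+1)\sqrt{\bar{r}}+\bar{r}.
\]
By (\ref{bias}) and the uniform integrability of $sw$, condition (\ref{small}) holds as soon as $h$ and $\bar{r}$ are below a fixed positive constant. In cases (b) and (c), $\bar{r}\rightarrow0$ as $h\rightarrow0$, uniformly in $a$, and we are done.

Consider case (a). The number $\E_{v}r$ is an integral with respect to $\mu_{v}(a)$. By the uniqueness in Proposition \ref{unique}, it is constant on each orbit. So it is enough to make it small for each single $v$. Call a time \textit{reachable} if it can be reached from $0$ by finitely many steps satisfying (\ref{small}).

If $a<T$ is reachable and $b\downarrow a$, then $r\rightarrow0$ almost surely, because the queue is finite. By dominated convergence, some $b>a$ is reachable.

Now let $b$ be the limit of a strictly increasing sequence of reachable times $a$. The evolution of the root is defined on $[0,b)$. It has finitely many events, since a block has finitely many holders and tickets. So almost surely nothing happens during $[a,b)$ once $a$ is close to $b$. The ages of the waiting customers are then constant, and their terms in $r$ tend to $0$. The customer in service has age $\tau^{\ast}-h$ at time $a$, where $\tau^{\ast}$ does not depend on $a$ and is at most its requirement $\sigma$. Its term is
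\[
\rho(\tau^{\ast}-h,h)\leq\frac{\eta((\tau^{\ast}-h,\tau^{\ast}))}{\eta([\sigma,\infty))}\longrightarrow0.
\]
An atom at $\tau^{\ast}$ does no harm, since the interval is open. So $\bar{r}\rightarrow0$, and $b$ is reachable.

Thus the supremum of the reachable times is reachable, and it cannot be less than $T$.
\end{proof}

Propositions \ref{unique} and \ref{coded} prove Part 1 of Theorem \ref{main}.

\section{\label{conv}The Proof of Convergence}

\subsection{The Marked Network}

We realize $\K_{N}^{H}$ with the same marks. First sample the swaps, the external arrivals and the initial queues, and give kits to the stays and the external arrivals. The tickets in these kits are called \textit{primary}. A single server, traced backwards, performs the random walk with the swap rates. So the mean number of primary tickets over $u$ is $N\alpha_{u}$.

Every ticket over $u\in H$ has, for each neighbor $v\in H$ of $u$, a \textit{pointer} to an independent uniform site over $v$. The pointer creates an inlet there, with a new kit. The tickets in this kit have pointers as well, and so on. Since $\gamma D=1/2$, this branching stops. A customer who uses a ticket and is routed to $v$ enters through the corresponding inlet. No mark or pointer affects the dynamics before it is used, so we obtain $\K_{N}^{H}$.

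At any site we can read a block. It consists of the stays at this site, the earlier stays of the servers which come to it, their initial queues and external arrivals, and the inlets of the sites concerned. Following each inlet back to its ticket, we unfold a tree, in which sites may be repeated. The true evolution obeys the rules of this tree. Hence \textit{an initial piece which decides $[0,T]$ gives the true history of the site.}

To compute the probability of a piece in the network, we have to know where its free inlets come from. So we define in $\T_{v}$ the \textit{pedigree} of a free inlet. List the bare part of the block joined to it, and the distinguished ticket. If this ticket lies in the kit of an inlet, list that inlet with its kit, and continue with the block joined to that inlet. Otherwise stop.

At a block over $u$ we stop with probability $\alpha_{u}/m_{u}\geq1/B$, so pedigrees are finite. Given the earlier blocks of a pedigree, the next one is part of a biased block. Under (\ref{second}), the sizes $s_{i},w_{i}$ of the $i$-th term (zero if there is none) therefore satisfy $\E[s_{i}w_{j}]\leq C(1-1/B)^{(\max\{i,j\}-2)_{+}}$. So the mean of $sw$ for a pedigree is bounded.

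Fix a code. Take independent trees $\T_{v_{1}},\dots,\T_{v_{k}}$, their pieces $F$, and the pedigrees of all free inlets. We call the resulting forest $g$ the \textit{transcript}, and we call the blocks of the pieces \textit{open}. In a transcript every listed inlet is joined to a listed ticket. Its law is
\begin{equation}
Q(dg)=\prod_{\text{blocks}}\pi(d\,\text{bare block})\prod_{\text{listed inlets}}\chi(d\,\text{kit})\ \prod_{v}e^{-o_{v}\bar{m}_{v}}.\label{Q}
\end{equation}
Here $\chi$ is the law of the kit of an inlet, $o_{v}$ is the number of sites over $v$ in the open blocks, and $\bar{m}_{v}=\sum_{u\sim v}m_{u}$. The inlets of a site are listed in the order of their tie-breakers, and the choices of the tickets joined to them carry the counting measure. To check (\ref{Q}), note that a listed inlet from $u$ has Poisson intensity $m_{u}$. This cancels the factor $1/m_{u}$ in the law of the biased block joined to it.

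\subsection{Comparison with the Tree}

Let $Q_{N}$ be the law of the transcript unfolded in $\K_{N}^{H}$ from $x_{1},\dots,x_{k}$, restricted to the event that it exists and that all its sites are distinct.

\begin{proposition}
\label{lower} Let the initial queues be independent, with laws $\nu_{v}$. For any code, on the set of transcripts lying over $H$ we have
\[
Q_{N}(dg)\geq\left(1-\frac{C\,s(g)w(g)}{N}\right)Q(dg).
\]
\end{proposition}

\begin{proof}
Write $s=s(g)$ and $w=w(g)$. We may assume that $sw\leq N/2$, and so $s^{2}\leq N/2$.

\textbf{A.} Let $n\leq s$ be the number of sites of $g$. An \textit{embedding} maps them to distinct sites of the network over the right nodes, with the root centers going to $x_{1},\dots,x_{k}$. There are at least $(N-n)^{n-k}$ embeddings. For a given embedding we require that

\begin{itemize}
\item[(i)] the bare blocks are as listed;

\item[(ii)] the listed inlets are created by the tickets joined to them, and have the listed kits;

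\item[(iii)] the sites of the open blocks have no other inlets.
\end{itemize}

These events are disjoint for different transcripts or embeddings. Indeed, an unfolded tree has at most one initial piece in the code, and the pedigrees and the embedding are then read from the network.

Each of the $n-k$ sites other than the root centers is attached by one swap, if it is peripheral, or by one pointer, if it is a center. This costs a factor $1/N$. The probability that no other swap interrupts a listed stay is at least the product of the corresponding factors in the laws $\pi$, since that product counts twice the swaps between two listed stays. Summing over embeddings, we see that the weight of (i) and (ii) is at least
\begin{equation}
\left(1-\frac{n}{N}\right)^{n-k}\prod\pi\prod\chi\ \geq\left(1-\frac{s^{2}}{N}\right)\prod\pi\prod\chi.\label{present}
\end{equation}

\textbf{B.} Condition on (i) and (ii). We claim that the mean number of primary tickets over any node $u$ is at most $N\alpha_{u}+Cw$.

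The conditioned swap process is obtained from the unconditioned one by deleting the swaps which interrupt listed stays, and adding the listed swaps. Call the deleted and the listed swaps \textit{altered}. Their mean number is at most $(\beta T+1)s$. There are at most $w$ listed tickets. An unlisted stay has on average $\gamma+(1+\gamma)(L+J)$ tickets, given the value $J$ of its server. We divide the unlisted stays into three groups.

First take the stays of servers whose initial queue is unlisted, and which have met no altered swap up to and including the beginning of the stay. Such a stay also begins in the unconditioned network, with the same server. Together with the unlisted external arrivals, these stays contribute at most $N\alpha_{u}$.

Next take the other stays of servers whose initial queue is unlisted. Each altered swap concerns two servers, and each of these makes on average at most $\beta T$ unaltered swaps afterwards. The listed swaps themselves begin at most $2s$ stays. So the mean number of stays in this group is at most $Cs$. The unlisted initial queues are independent of the swaps, and the contribution is at most $Cs$.

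Finally take a server whose initial queue is listed. All its stays are listed until it leaves the center of its block. It then lands on a peripheral site which has no later listed swap. After that it makes on average at most $\beta T$ unaltered swaps. It can meet further listed swaps, at most $s$ of them, only if an unaltered swap brings it to a listed site. This has probability at most $\beta Ts/N$. Since $s^{2}\leq N$, the mean number of its unlisted stays is bounded. The sum of $L+J$ over these servers is at most $w$, so the contribution is at most $Cw$. The claim follows.

\textbf{C.} Keep the conditioning, and let $X_{u}$ be the number of all tickets over $u$. A ticket creates at most one inlet over each neighboring node, and an unlisted inlet has $\gamma$ tickets on average. Hence
\[
\E X_{u}\leq N\alpha_{u}+Cw+\gamma\sum_{u'\sim u}\E X_{u'}.
\]
These means are bounded in $u$, because the branching is subcritical. So (\ref{compare}) gives $\E X_{u}\leq Nm_{u}+Cw$. The number $Y_{v}$ of unlisted pointers towards $v$ therefore has mean at most $N\bar{m}_{v}+Cw$.

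The numbers $Y_{v}$ depend on the kits, but not on the sites chosen by the pointers. So the conditional probability of (iii) is $\E\prod_{v}(1-o_{v}/N)^{Y_{v}}$. We use Jensen's inequality, the bound $\log(1-x)\geq-x-x^{2}$ for $0\leq x\leq1/2$, and $\sum_{v}o_{v}\leq s$. The probability is at least
\[
\exp\left\{-\sum_{v}\left(\frac{o_{v}}{N}+\frac{o_{v}^{2}}{N^{2}}\right)\left(N\bar{m}_{v}+Cw\right)\right\}\geq e^{-Csw/N}\prod_{v}e^{-o_{v}\bar{m}_{v}}.
\]
It remains to multiply by (\ref{present}) and to compare with (\ref{Q}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 2]
Take the code for $[0,T]$ from Proposition \ref{coded}. Let $\varepsilon_{H}(v)$ be the probability that the transcript of $\T_{v}$ does not lie over $H$. The $k$ histories are the same function of the transcript in the network and in the trees. So Propositions \ref{unique} and \ref{lower} give
\[
\left\Vert P_{N}^{H}-P_{v_{1}}\otimes\dots\otimes P_{v_{k}}\right\Vert _{TV}\leq\int\min\left\{1,\frac{C\,s(g)w(g)}{N}\right\}Q(dg)+\sum_{i}\varepsilon_{H}(v_{i}).
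\]
Transcripts are finite, so the right side tends to $0$. Under (\ref{second}) the code is tame. By the grafting rule, $sw$ then has a bounded mean for each of the $k$ independent components of $g$. Hence $\int sw\,dQ\leq Ck^{2}$, which is (\ref{rate}).
\end{proof}

\subsection{Deterministic Initial States}

In this subsection the service laws have no atoms. We say that pieces $F_{n}$ converge to $F$ if they eventually have the same shape, and all their times, initial queues and marks converge, coordinate by coordinate.

\begin{proposition}
\label{cont} Let $F$ be the piece of $\T_{v}$ given by Proposition \ref{coded}. Almost surely it has the following property. If $F_{n}\rightarrow F$, and arbitrary messages are put on the free inlets of $F_{n}$, then the queue at the root center at time $T$ converges to the one decided by $F$.
\end{proposition}

\begin{proof}
We say that the evolutions of a block converge on an interval if eventually each server has the same events there, in the same order and with the same marks used, and all times, ages and requirements converge.

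\textbf{A.} Given the messages of a block and its evolution so far, a newly drawn requirement has a continuous law. In particular, departures at a fixed time have probability zero, so the times of messages have continuous laws. Hence almost surely the following holds in every block of $\T_{v}$.

\begin{itemize}
\item The times of the messages, external arrivals and swaps, and the times $t_{i}$, are all distinct.

\item No service is due to end at any of these times.

\item Every requirement is drawn at a point $(\tau',\xi)$ where (\ref{quant}) is continuous.
\end{itemize}

For the last item, write $\sigma=\Phi^{-1}(\Phi(\tau')+\xi(1-\Phi(\tau')))$, where the distribution function $\Phi$ is continuous and $\Phi^{-1}$ has countably many jumps. Going through the finitely many events one by one, we conclude that if a block and its messages up to time $t_{i}$ converge, then so does its evolution on $[0,t_{i}]$.

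\textbf{B.} We show by induction on $i$ that convergence of the piece $F_{t_{i}}(y)$ implies convergence of the evolution of $y$ on $[0,t_{i}]$, whatever the free messages are. For $i=0$ this follows from Part A. Let $a=t_{i}$ and $b=t_{i+1}$, and consider a child $z$ which is not active. Its evolution converges on $[0,a]$. If its message was emitted by time $a$, the message converges.

Otherwise $z$ is quiet. Since $\rho$ is continuous in $\tau$, the number $r$ converges. By Part A all the inequalities defining quietness are strict, so the approximating blocks are eventually quiet. In the absence of atoms, (\ref{key}) holds for $\sigma=\tau+h$ as well. So these blocks have no departure during $(a,b]$, except, in case (b), the one scheduled at time $a$, which converges. Thus the message of $z$ up to time $b$ converges.

By Part A and induction on the height in (\ref{rec}), convergence of $F'(y)$ implies convergence of the evolution of $y$ on $[0,b]$. One more application of Part A gives the same for the piece (\ref{close}).
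\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Part 3]
Take $T=t$. It suffices to prove the claim along some subsequence of any given subsequence. So we may assume that, for every $v$, the empirical law of the initial pairs $(q,J(q))$ converges to the law of a pair $(q,j)$. The function $J$ is lower semicontinuous, so $j\geq J(q)$. The variables $j$ are uniformly integrable. Section \ref{exist} remains valid if stays receive $L+j$ tickets, and by uniqueness it produces the same NLMP. We use this version of the tree.

Permute the initial queues over each node uniformly at random. This does not change the law of the empirical measures. Take two sites over $v$, and the code consisting of all trees cut at a fixed depth $d$. Let $Q^{(N)}$ be the law (\ref{Q}) built from $\Delta_{N}(0)$ in place of $\nu$, with the $N$ initial queues over each node regarded as labeled.

Proposition \ref{lower} holds with $Q^{(N)}$, and with $C$ independent of $N$, for transcripts in which no label is repeated. Indeed, sampling without replacement only increases the probability of the listed queues. It multiplies the mean of an unlisted $J$ by at most $N/(N-s)$, which adds at most $Cs$ to the bound in Part B of that proof.

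By uniform integrability, the numbers $\alpha_{u}$ built from $\Delta_{N}(0)$ are uniformly bounded and converge to those of the limiting tree. The same follows for the numbers $m_{u}$. So (\ref{Q}) shows, shape by shape, that $Q^{(N)}\rightarrow Q$ weakly, and that repeated labels have vanishing probability. By Proposition \ref{lower}, the two pieces of depth $d$ unfolded in the network converge in law to those of two independent copies of $\T_{v}$. By Skorokhod's representation we may assume that they converge almost surely.

For large $d$, the pieces of Proposition \ref{coded} have depth at most $d$ with probability close to one. Proposition \ref{cont} now shows that the two queues at time $t$ converge in law to $\mu_{v}(t)\otimes\mu_{v}(t)$. The queues over $v$ are exchangeable. Hence $\int f\,d\Delta_{N}^{v}(t)\rightarrow\int f\,d\mu_{v}(t)$ in $L^{2}$ for every bounded continuous $f$.
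\end{proof}

\section{\label{examples}Sharpness}

\begin{proof}[Proof of Proposition \ref{sharp}]
\textbf{1.} Swaps between the two groups of sites occur at total rate $\beta_{uv}k^{2}/N$. Each of them appears in two histories at the same moment. For independent histories this has probability zero.

The remaining examples have no swaps and no external arrivals. The last customer in the queue is always the one served. As in \cite{BRS}, customers follow shortest paths, and leave when served at distance at most $1$ from their destination.

\textbf{2.} Take the path $u\sim v\sim v_{0}$, with destination $v_{0}$ and unit service times. The queues over $v$ are empty. A queue over $u$ has a random number $Y\geq1$ of customers, each of age $1-1/(2Y)$. For any $\delta$ we have $J=Y$ when $Y$ is large. All these customers reach $v$ by time $1/2$, and none leaves by time $T=1$. So at time $1$ the length of a queue over $v$ is binomial, with parameters $Y_{1}+\dots+Y_{N}$ and $1/N$.

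If $\E Y=\infty$, this length tends to infinity in probability. The mean measure of the departures from $u$ is infinite, and there is no NLMP. If $\E Y=y<\infty$, the limiting queue is empty with probability $e^{-y}$. In the network this probability is
\[
\left(1-\frac{y}{N}+\frac{c_{N}}{N^{2}}\right)^{N},\qquad c_{N}=N^{2}\,\E\left[\left(1-\frac{1}{N}\right)^{Y}-1+\frac{Y}{N}\right].
\]
If $\E Y^{2}=\infty$, then $c_{N}\rightarrow\infty$ by Fatou's lemma, and the difference is not $O(1/N)$. We note that for $Y\equiv1$ its absolute value is asymptotic to $1/(2eN)$. So the order $1/N$ is attained even by one queue length at one time.

\textbf{3.} Let $G$ be the rooted tree in which every node has three children. The service times equal $1$, the destination is the root, and $T=1$. Each site at depth $n\geq2$ starts with one customer, of age $1-2^{-n}$. The other queues are empty. Conditions (A1) and (A2) hold.

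Let each edge leading from depth $n\geq2$ towards the root carry a flow of mass $y_{n}\in[0,1]$, concentrated at time $2^{-n}$. The initial customer at depth $n$ departs at time $2^{-n}$ if nobody arrives at time $2^{-n-1}$. Otherwise it is preempted, and its site has no departure during $[0,1]$. So this flow is a fixed point if and only if
\[
y_{n}=\varphi(y_{n+1})\ \text{ for all }n\geq2,\qquad\varphi(y)=e^{-3y}.
\]
The fixed point $y^{\ast}$ of $\varphi$ exceeds $1/3$, because $e^{-1}>1/3$. Hence $|\varphi'(y^{\ast})|=3y^{\ast}>1$, and $\varphi^{-1}$ maps a small neighborhood of $y^{\ast}$ into itself. Every $y_{2}$ in this neighborhood gives an NLMP.

\textbf{4.} Let $\eta$ have an atom at $\sigma$, and put $c=\eta(\{\sigma\})/\eta([\sigma,\infty))>0$. Take the path from Part 2 and a small $\varepsilon>0$. Each site over $v$ starts with one red customer, of age $\sigma-\varepsilon$. Each site over $u$ starts with one blue customer, of age $\sigma-\varepsilon\pm1/N$. Customers keep their colors. The two signs give the same limiting initial state, and $J\leq1$.

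The following holds up to errors which vanish as $N\rightarrow\infty$ and then $\varepsilon\rightarrow0$. A fraction $c$ of the red customers is due to depart at time $\varepsilon$. A fraction $c$ of the blue ones moves to $v$ at time $\varepsilon\mp1/N$. No other service ends by time $2\varepsilon$. With the sign $+$, the blue customers come first and preempt the red ones they meet, so the fraction of red customers gone by time $2\varepsilon$ is $ce^{-c}$. With the sign $-$, it is $c$. The presence of a red customer is a bounded continuous function on $M$. So for small $\varepsilon$ the two sequences $\Delta_{N}^{v}(2\varepsilon)$ cannot have the same limit.
\end{proof}

\section{Conclusion}

The mean-field limit of a network with moving servers does not depend on any smoothness of the service times. With independent initial queues it holds in total variation on path space, at the optimal rate $k^{2}/N$. Atoms in the service laws do not spoil this convergence. They can destroy the convergence from initial states which are only weakly close to $\nu$.

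Some questions are not settled here. Our constant is not explicit in $T$, and the metastability found in \cite{BRSV} shows that the convergence is not uniform in time in general. As in \cite{BRS}, one customer is served at a time, so processor sharing is not covered. Finally, for an infinite graph with unbounded hazard rates we have not shown that $\K_{N}^{H}$ converges as $H\uparrow V$ with $N$ fixed. The bound (\ref{rate}) shows that any limit of the laws $P_{N}^{H}$ is within $Ck^{2}/N$ of the product of the laws $P_{v_{i}}$.

\end{document}
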